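\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\EWp}{\mathbb E^{\rm WP}_g}
\newcommand{\PWp}{\mathbb P^{\rm WP}_g}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GOE}{\Sigma^2_{\rm GOE}}
\newcommand{\fh}{\widehat f}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\intinf}{\int_{-\infty}^\infty}

\begin{document}

\title[A short proof of the GOE variance]{A short proof of the GOE variance for random surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
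Rudnick proved that the Weil--Petersson variance of a smooth count of Laplace eigenvalues tends to the GOE variance, when first the genus tends to infinity and then the energy window shrinks. We give a short proof, which also removes the logarithm from the error term. The main point is a deterministic inequality that bounds a sum over all closed geodesics of bounded length by a sum over disjoint simple ones. We use neither the Poisson limit theorem of Mirzakhani and Petri nor their estimate for non-simple geodesics.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
According to Bohigas, Giannoni and Schmit \cite{BGS} and Berry \cite{Berry}, the Laplace spectrum of a generic hyperbolic surface should fluctuate like the spectrum of a large matrix from the Gaussian Orthogonal Ensemble (GOE). Rudnick \cite{R} proved an averaged form of this prediction, in which the surface is drawn from the moduli space $\Mg$ of closed hyperbolic surfaces of genus $g$ with the Weil--Petersson probability measure $\PWp$.

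The main term in his theorem comes from simple closed geodesics, and Mirzakhani's integration formula produces it quickly. The work lies in discarding the rest: geodesics that cross themselves or each other, and repetitions of geodesics. The repetitions also give very short geodesics an unbounded weight. The purpose of this note is to do that work more simply.

\subsection{Our results}
Write the Laplace eigenvalues of $X\in\Mg$ as $\frac14+r_j^2$, $j\ge0$. Fix an even real-valued\footnote{For complex $f$, replace $\fh^{\,2}$ by $|\fh|^2$ and add the results for the real and imaginary parts.} function $f$ whose Fourier transform
$\fh(x)=\frac1{2\pi}\intinf f(y)e^{-ixy}dy$ lies in $C_c^\infty(\R)$. For $\tau>0$ and $L>1$ put
\[
N_{f,L,\tau}(X)=\sum_{j\ge0}\Big(f\big(L(r_j-\tau)\big)+f\big(L(r_j+\tau)\big)\Big).
\]
We denote expectation and variance under $\PWp$ by $\EWp$ and $\Var_g$. The two quantities to be compared are
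\[
\Sigma_g^2(\tau,L;f)=\Var_g(N_{f,L,\tau}),\qquad \GOE(f)=2\intinf|x|\fh(x)^2dx .
\]

\begin{thm}\label{thm:main}
For all $\tau>0$ and $L>1$ the following limit exists, and
\[
\lim_{g\to\infty}\Sigma_g^2(\tau,L;f)=\GOE(f)+O_f\left(\frac{1+\tau^{-2}}{L^2}\right).
\]
In particular, for fixed $\tau>0$,
\[
\lim_{L\to\infty}\lim_{g\to\infty}\Sigma_g^2(\tau,L;f)=\GOE(f).
\]
\end{thm}

This is \cite[Theorem 1.1]{R}, where the error term is $O(\log L/L^2)$ for fixed $\tau$. We deduce it from a general statement about lengths. Throughout, closed geodesics are primitive and unoriented, $\ell_\gamma$ is the length of $\gamma$, and
\[
d\nu(x)=\frac{2\sinh^2(x/2)}{x}\,dx,\qquad x>0 .
\]

\begin{thm}\label{thm:lengths}
Let $H:(0,\infty)\to\R$ be a Borel function of bounded support with $|H(x)|\ll x^{-1/2}$. Let $T_H(X)=\sum_\gamma H(\ell_\gamma)$, summed over all closed geodesics of $X$. Then
\[
\lim_{g\to\infty}\EWp(T_H)=\int H\,d\nu,\qquad \lim_{g\to\infty}\Var_g(T_H)=\int H^2\,d\nu .
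\]
\end{thm}

\subsection{About the proof}
Suppose that $H$ vanishes beyond $\Lambda$. If the geodesics of length at most $\Lambda$ are simple and disjoint, then $T_H$ and $T_H^2$ are sums of the kind that Mirzakhani's formula averages. Any other surface contains a separating multicurve of bounded length, and this has probability $O(1/g)$. By H\"older's inequality we may ignore these surfaces, once we have a bound for a third moment that is uniform in $g$.

That bound comes from Lemma~\ref{lem:dom}: every closed hyperbolic surface carries a family $\cA$ of \emph{disjoint simple} closed geodesics such that
\[
\sum_{\ell_\gamma\le\Lambda}w(\ell_\gamma)\ll_\Lambda\sum_{\alpha\in\cA}w(\ell_\alpha)
\]
for every nonincreasing $w\ge0$. Powers of the right side are again controlled by Mirzakhani's formula. Since $w$ may blow up at the origin, very short geodesics need no special treatment.

This replaces the case analysis of pairs of geodesics in \cite[\S6]{R}, together with the result on which that analysis rests, namely the bound of Mirzakhani and Petri \cite[Proposition 4.5]{MP} for the expected number of non-simple tuples. A second saving comes from summing over repetitions before squaring. One pointwise bound (Lemma~\ref{lem:R}) then takes the place of the double sums in \cite[Lemma 5.2]{R}, and the logarithm disappears.

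Apart from textbook hyperbolic geometry, we quote only the trace formula, the integration formula and three standard volume estimates.

\subsection{Related work}
The reduction in \S\ref{sec:reduction} and the identification of the main term follow \cite{R}. Mirzakhani and Petri \cite{MP} proved that the length spectrum converges to a Poisson process of intensity $\nu$, and Lemma~\ref{lem:average} is their computation for simple geodesics. Rudnick and Wigman \cite{RW} used the Poisson limit to prove a central limit theorem for $N_{f,L,\tau}$. The integral $\int H^2d\nu$ occurs there as the variance of the limiting law, but convergence in law does not by itself give convergence of variances. Marklof and Monk \cite{MM} extended the approach of \cite{R} to twisted Laplacians and Dirac operators, and Naud \cite{Naud} treated random covers. The recent variance computation in \cite{R2} again relies on \cite[Proposition 4.5]{MP}.

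The idea of extracting a separating multicurve from a neighbourhood of crossing geodesics is in \cite{MP}. Lemma~\ref{lem:tangle} is a crude form of results of Monk and Thomas \cite{MT} on tangle-free surfaces, and we give it a direct proof. Lemma~\ref{lem:local} is a packing argument in the manner of \cite[Lemma 6.6.4]{Buser}. It uses the fact that two independent short loops force a lower bound on the injectivity radius, which Meriaz \cite{Meriaz} also exploits in his work on the local Weyl law. The greedy selection in Lemma~\ref{lem:dom} is borrowed from Vitali's covering lemma; we have not seen Lemma~\ref{lem:dom} itself elsewhere.

\section{Background on integration over moduli space}\label{sec:background}

\subsection{Volumes}
Let $V_{g,n}(x_1,\dots,x_n)$ be the Weil--Petersson volume of the moduli space of genus $g$ surfaces with $n$ geodesic boundary components of lengths $x_1,\dots,x_n$. Put $V_{g,n}=V_{g,n}(0,\dots,0)$ and $V_g=V_{g,0}$. We use three estimates. First \cite[(3.7)]{Mir13},
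\begin{equation}\label{vol1}
V_{g,n}(x_1,\dots,x_n)\le e^{(x_1+\dots+x_n)/2}\,V_{g,n}.
\end{equation}
Second, by \cite[Proposition 3.1]{MP} and \cite[Theorem 1.4]{MZ}, for fixed $x_1,\dots,x_k\ge0$,
\begin{equation}\label{vol2}
\lim_{g\to\infty}\frac{V_{g-k,2k}(x_1,x_1,\dots,x_k,x_k)}{V_g}=\prod_{i=1}^k\left(\frac{\sinh(x_i/2)}{x_i/2}\right)^2 .
\end{equation}
Third \cite[Lemma 3.2]{MP}, if $q\ge2$ and $n_1,\dots,n_q\ge1$ have sum $2k$, then
\begin{equation}\label{vol3}
\sum_{g_1,\dots,g_q}\ \prod_{j=1}^qV_{g_j,n_j}\ll_k\frac{V_g}{g^{q-1}},
\end{equation}
where the $g_j\ge0$ are such that the numbers $2g_j-2+n_j$ are positive and add up to $2g-2$.

\subsection{The integration formula}
A \emph{$k$-multicurve} is an ordered $k$-tuple of pairwise disjoint simple closed geodesics. It is \emph{separating} if the complement of their union is disconnected. Its \emph{type} is its orbit under the mapping class group. Suppose that multicurves of type $\mathcal O$ cut the surface into $q$ pieces, the $j$-th having genus $g_j$ and $n_j$ boundary components. Mirzakhani's formula (\cite{Mir07}, see \cite[Theorem 2.2]{MP}) states that for Borel $F\ge0$ on $(0,\infty)^k$,
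\begin{multline}\label{MIF}
\EWp\Big(\sum_{(\alpha_1,\dots,\alpha_k)\in\mathcal O}F(\ell_{\alpha_1},\dots,\ell_{\alpha_k})\Big)\\
=\frac{c(\mathcal O)}{V_g}\int F(x)\prod_{j=1}^qV_{g_j,n_j}(x^{(j)})\prod_{i=1}^kx_i\,dx_i .
\end{multline}
Here $x^{(j)}$ lists the boundary lengths of the $j$-th piece, and $0<c(\mathcal O)\le1$. For $g\ge k+2$ the non-separating $k$-multicurves form one type, with $(g_1,n_1)=(g-k,2k)$ and $c(\mathcal O)=2^{-k}$.

Write $S_k(F)$ for the sum of $F(\ell_{\alpha_1},\dots,\ell_{\alpha_k})$ over all $k$-multicurves on $X$, and $S_k^{\rm sep}(F)$ for the sum over the separating ones. We shall only need $k\le3$.

\begin{lem}\label{lem:average}
Let $F$ be a Borel function of bounded support on $(0,\infty)^k$ with $\int|F(x)|\prod_i x_i\,dx_i<\infty$. Then, as $g\to\infty$,
\[
\EWp\big(S_k^{\rm sep}(|F|)\big)\ll_F\frac1g,\qquad \EWp\big(S_k(F)\big)\to\int F\,d\nu^{\otimes k}.
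\]
\end{lem}

\begin{proof}
A type is determined by the genera of the pieces and by which pieces lie on the two sides of each curve. There are at most $k+1$ pieces, so the latter data take $O_k(1)$ values. The first claim therefore follows from \eqref{MIF}, \eqref{vol1} and \eqref{vol3}.

For the non-separating type, \eqref{vol1} and the case $x=0$ of \eqref{vol2} show that the volume ratio in \eqref{MIF} is bounded on the support of $F$, uniformly in $g$. The second claim now follows from \eqref{vol2} by dominated convergence, because
$\frac12\big(\frac{\sinh(x/2)}{x/2}\big)^2x\,dx=d\nu(x)$.
\end{proof}

\section{Reduction to the length spectrum}\label{sec:reduction}

For even $h$ with $\widehat h\in C_c^\infty(\R)$, Selberg's trace formula \cite[Chapter 9]{Buser}, written with unoriented geodesics, reads
\[
\sum_{j\ge0}h(r_j)=(g-1)\intinf h(r)\,r\tanh(\pi r)\,dr+\sum_\gamma\sum_{m\ge1}\frac{\ell_\gamma\,\widehat h(m\ell_\gamma)}{\sinh(m\ell_\gamma/2)} .
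\]
The function $h(r)=f(L(r-\tau))+f(L(r+\tau))$ has $\widehat h(x)=\frac2L\fh(x/L)\cos(\tau x)$. The integral does not depend on $X\in\Mg$, so
\begin{equation}\label{reduction}
\Sigma_g^2(\tau,L;f)=\Var_g(T_{H_{L,\tau}}),
\end{equation}
where, with the repetitions $m\ge2$ collected into a single term,
\begin{align}
H_{L,\tau}(x)&=\frac{2x}{L\sinh(x/2)}\Big(\fh\Big(\frac xL\Big)\cos(\tau x)+R(x)\Big),\label{defH}\\
R(x)&=\sum_{m\ge2}\fh\Big(\frac{mx}L\Big)\cos(m\tau x)\,\frac{\sinh(x/2)}{\sinh(mx/2)} .\notag
\end{align}

\begin{lem}\label{lem:R}
We have $|R(x)|\ll_f x^{-1/2}e^{-x/8}$ for $x>0$, uniformly in $L$ and $\tau$.
\end{lem}

\begin{proof}
The sum
\[
\frac{\sinh(mx/2)}{\sinh(x/2)}=\sum_{j=0}^{m-1}e^{(m-1-2j)x/2}
\]
is at least its first term. It is also at least $m$, since its terms have product $1$. Hence it is at least the geometric mean $\sqrt m\,e^{(m-1)x/4}$ of these two bounds. With $n=m-1$ we get
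\[
|R(x)|\ll_f\sum_{n\ge1}\frac{e^{-nx/4}}{\sqrt n}\le e^{-x/8}\int_0^\infty\frac{e^{-tx/8}}{\sqrt t}\,dt=\sqrt{\frac{8\pi}{x}}\,e^{-x/8}.\qedhere
\]
\end{proof}

Since $\fh$ has compact support, $H_{L,\tau}$ has bounded support. Lemma~\ref{lem:R} and the inequality $x\le2\sinh(x/2)$ then give $|H_{L,\tau}(x)|\ll_{f,L}x^{-1/2}$. Thus $H_{L,\tau}$ satisfies the hypotheses of Theorem~\ref{thm:lengths}.

\section{The expectation and the variance}\label{sec:variance}

\subsection{Proof of Theorem~\ref{thm:lengths}}
After scaling $H$, we may fix $\Lambda>0$ so that
\[
|H(x)|\le w(x):=x^{-1/2}\,\mathbf 1_{(0,\Lambda]}(x).
\]
Let $\cG=\cG(X)$ be the finite set of closed geodesics of length at most $\Lambda$. Let $\cB\subset\Mg$ be the set of surfaces on which some member of $\cG$ intersects itself or another member. The following is proved in \S\ref{sec:nonsimple}.

\begin{prop}\label{prop:bad}
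As $g\to\infty$ we have $\PWp(\cB)\ll_\Lambda1/g$ and $\EWp(T_w^3)\ll_\Lambda1$.
\end{prop}

Write $(H\otimes H)(x,y)=H(x)H(y)$ and
\[
T_H=S_1(H)+E_1,\qquad T_H^2=S_1(H^2)+S_2(H\otimes H)+E_2 .
\]
Thus $E_1$ is a subsum of $\sum_{\gamma\in\cG}H(\ell_\gamma)$, and $E_2$ is a subsum of $\sum_{\gamma,\gamma'\in\cG}H(\ell_\gamma)H(\ell_{\gamma'})$. Both are empty unless $X\in\cB$. Hence $|E_j|\le T_w^j\mathbf 1_{\cB}$ for $j=1,2$, and by H\"older's inequality and Proposition~\ref{prop:bad},
\[
\EWp(|E_j|)\le\EWp(T_w^3)^{j/3}\,\PWp(\cB)^{1-j/3}\to0 .
\]
Lemma~\ref{lem:average} applies to $H$, $H^2$ and $H\otimes H$, and gives
\[
\EWp(T_H)\to\int H\,d\nu,\qquad \EWp(T_H^2)\to\int H^2d\nu+\Big(\int H\,d\nu\Big)^2 .
\]
The theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{reduction}, \eqref{defH} and Theorem~\ref{thm:lengths},
\[
\lim_{g\to\infty}\Sigma_g^2(\tau,L;f)=\frac8{L^2}\int_0^\infty x\Big(\fh\Big(\frac xL\Big)\cos(\tau x)+R(x)\Big)^2dx .
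\]
By Lemma~\ref{lem:R} we have $\int_0^\infty x(|R|+R^2)\,dx\ll_f1$, so the terms involving $R$ contribute $O_f(L^{-2})$. With $x=Lu$, the remaining term is
\[
4\int_0^\infty u\fh(u)^2du+4\int_0^\infty u\fh(u)^2\cos(2\tau Lu)\,du .
\]
The first summand equals $\GOE(f)$. Two integrations by parts show that the second is $O_f((\tau L)^{-2})$. \qed

\section{Bounding the non-simple geodesics}\label{sec:nonsimple}

It remains to prove Proposition~\ref{prop:bad}. The three lemmas below hold on every closed hyperbolic surface $X=\Gamma\backslash\HH$. We use the following classical facts.

A non-contractible simple closed curve is freely homotopic to a unique closed geodesic, which is simple and no longer than the curve. If two such curves are disjoint, their geodesics are disjoint or equal \cite[\S1.6]{Buser}.

Nontrivial elements $a,b\in\Gamma$ commute exactly when they have the same axis. Otherwise they generate a non-elementary group without elliptic elements, and then \cite[Theorem 8.3.1]{Beardon}
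\begin{equation}\label{collar}
\sinh\frac{d(z,az)}2\,\sinh\frac{d(z,bz)}2\ge1\qquad\text{for all }z\in\HH .
\end{equation}

\subsection{Crossings produce separating multicurves}

\begin{lem}\label{lem:tangle}
Every $X\in\cB$ contains a separating multicurve with one or three components, each of length at most $4\Lambda$.
\end{lem}

\begin{proof}
Let $G$ be a non-simple member of $\cG$, or the union of two members that meet. This is a finite connected graph in $X$, of total length at most $2\Lambda$. The two branches at a crossing lift to distinct axes, so the image of $\pi_1(G)$ in $\pi_1(X)$ is non-abelian.

Choose a spanning tree of $G$. The remaining edges give generators of $\pi_1(G)$, and some two of these have non-commuting images. Let $Y$ be a thin regular neighbourhood of the union of the tree and those two edges. It has Euler characteristic $-1$, so it is a pair of pants or a one-holed torus. Each boundary curve of $Y$ is homotopic to a path that uses each edge at most twice, and so has length at most $4\Lambda$. No boundary curve is contractible in $X$: killing one turns $\pi_1(Y)$ into $\Z$ or $\Z^2$, whereas the image of $\pi_1(Y)$ in $\pi_1(X)$ is non-abelian.

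Replace the boundary curves by their geodesics, and if two of these coincide, discard that pair. We are left with one or three disjoint simple closed geodesics, whose sum in $H_1(X;\Z/2)$ is $[\partial Y]=0$. They separate $X$, since otherwise some closed curve would cross their union exactly once.
\end{proof}

\subsection{Passing to disjoint simple geodesics}

\begin{lem}\label{lem:local}
There is a constant $C$, depending only on $\Lambda$, such that each $\gamma_0\in\cG$ meets at most $C$ members of $\cG$, itself included.
\end{lem}

\begin{proof}
We may assume that $\gamma_0$ meets some other member. Fix $z$ on a lift of $\gamma_0$, and let
\[
P=\{a\in\Gamma\setminus\{1\}:d(z,az)\le2\Lambda\}.
\]
If $\gamma\in\cG$ meets $\gamma_0$, then a lift of $\gamma$ passes within $\Lambda/2$ of $z$, and the translation by $\ell_\gamma$ along this lift belongs to $P$. Different $\gamma$ give elements with different axes, so it is enough to bound $\#P$.

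At least two axes occur, so every $b\in\Gamma\setminus\{1\}$ fails to commute with some $a\in P$. By \eqref{collar} we get $d(z,bz)\ge\delta$, where $\sinh(\delta/2)\sinh\Lambda=1$. The open discs of radius $\delta/2$ about the points $az$, $a\in P$, are therefore disjoint. They lie in a disc of radius $2\Lambda+\delta/2$, and comparing areas gives $\#P\ll_\Lambda1$.
\end{proof}

\begin{lem}\label{lem:dom}
There is a set $\cA\subset\cG$ of pairwise disjoint simple closed geodesics such that, for every nonincreasing function $w\ge0$,
\[
\sum_{\gamma\in\cG}w(\ell_\gamma)\le3C\sum_{\alpha\in\cA}w(\ell_\alpha).
\]
\end{lem}

\begin{proof}
Go through $\cG$ in order of increasing length, keeping a geodesic whenever it is disjoint from all those already kept. Let $\cD$ be the set of kept geodesics; they need not be simple. Each member of $\cG$ meets a member of $\cD$ that is no longer than itself, so by Lemma~\ref{lem:local},
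\[
\sum_{\gamma\in\cG}w(\ell_\gamma)\le C\sum_{\gamma\in\cD}w(\ell_\gamma).
\]

For $\gamma\in\cD$, let $c_\gamma$ be a shortest nontrivial subarc of $\gamma$ whose endpoints coincide; if $\gamma$ is simple then $c_\gamma=\gamma$. This is a simple closed curve. It is not contractible, because geodesic arcs in $\HH$ do not close up. Its geodesic $\alpha_\gamma$ is thus simple, and $\ell_{\alpha_\gamma}\le\ell_\gamma$, so that $w(\ell_\gamma)\le w(\ell_{\alpha_\gamma})$. The curves $c_\gamma$ are disjoint, hence so are the distinct members of $\cA:=\{\alpha_\gamma:\gamma\in\cD\}$. It remains to show that $\gamma\mapsto\alpha_\gamma$ is at most three-to-one.

Suppose that distinct $\gamma_1,\dots,\gamma_n\in\cD$ give the same $\alpha$. Let $Z=\langle a\rangle\backslash\HH$ be the cylinder covering $X$, where $a\in\Gamma$ represents $\alpha$. The curves $c_{\gamma_i}$ lift to disjoint simple closed curves $\tilde c_i$, each going once around $Z$. Number them in order from one end of $Z$ to the other.

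For $1<i<n$, extend the geodesic arc $\tilde c_i$ to a complete geodesic in $Z$. It projects to $\gamma_i$, which misses $\gamma_1$ and $\gamma_n$, so it is trapped in the compact annulus between $\tilde c_1$ and $\tilde c_n$. A lift of it to $\HH$ then stays within bounded distance of the axis of $a$, and hence is that axis. Thus $\gamma_i=\alpha$. This can happen for at most one $i$, so $n\le3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bad}}
By Lemmas~\ref{lem:tangle} and~\ref{lem:average},
\[
\PWp(\cB)\le\sum_{k\in\{1,3\}}\EWp\Big(S_k^{\rm sep}\big(\mathbf 1_{(0,4\Lambda]^k}\big)\Big)\ll_\Lambda\frac1g .
\]
Next apply Lemma~\ref{lem:dom} to $w(x)=x^{-1/2}\mathbf 1_{(0,\Lambda]}(x)$ and expand the cube. Any tuple of distinct members of $\cA$ is a multicurve, so
\[
T_w^3\ll_\Lambda\Big(\sum_{\alpha\in\cA}w(\ell_\alpha)\Big)^3\le S_1(w^3)+3S_2(w^2\otimes w)+S_3(w\otimes w\otimes w).
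\]
Since $\int w(x)^jx\,dx<\infty$ for $j=1,2,3$, Lemma~\ref{lem:average} shows that the expectation of the right side stays bounded as $g\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{Beardon} A.~F. Beardon, \emph{The geometry of discrete groups}. Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Berry} M.~V. Berry, \emph{Semiclassical theory of spectral rigidity}. Proc. Roy. Soc. London Ser. A 400 (1985), 229--251.

\bibitem{BGS} O. Bohigas, M.-J. Giannoni and C. Schmit, \emph{Characterization of chaotic quantum spectra and universality of level fluctuation laws}. Phys. Rev. Lett. 52 (1984), 1--4.

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}. Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{MM} J. Marklof and L. Monk, \emph{The moduli space of twisted Laplacians and random matrix theory}. arXiv:2407.10778.

\bibitem{Meriaz} D. Meriaz, \emph{Local Weyl law and length-minimising loops on hyperbolic surfaces}. arXiv:2607.24060.

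\bibitem{Mir07} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}. Invent. Math. 167 (2007), 179--222.

\bibitem{Mir13} M. Mirzakhani, \emph{Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus}. J. Differential Geom. 94 (2013), 267--300.

\bibitem{MP} M. Mirzakhani and B. Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}. Comment. Math. Helv. 94 (2019), 869--889.

\bibitem{MZ} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}. Geom. Funct. Anal. 25 (2015), 1258--1289.

\bibitem{MT} L. Monk and J. Thomas, \emph{The tangle-free hypothesis on random hyperbolic surfaces}. arXiv:2008.09363.

\bibitem{Naud} F. Naud, \emph{Random covers of compact surfaces and smooth linear spectral statistics}. arXiv:2209.07941.

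\bibitem{R} Z. Rudnick, \emph{GOE statistics on the moduli space of surfaces of large genus}. Geom. Funct. Anal. 33 (2023), 1581--1607.

\bibitem{R2} Z. Rudnick, \emph{Closed geodesics in short intervals for random hyperbolic surfaces}. arXiv:2605.22059.

\bibitem{RW} Z. Rudnick and I. Wigman, \emph{On the Central Limit Theorem for linear eigenvalue statistics on random surfaces of large genus}. J. Anal. Math. 151 (2023), 293--302.

\end{thebibliography}

\end{document}
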